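\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title[Poincar\'e series and zeros in half integral weight]{Poincar\'e series and zeros of modular forms of half integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11F30}

\begin{abstract}
Folsom and Jenkins proved that most elements of the canonical basis of weakly holomorphic forms in Kohnen's plus space have many zeros on a boundary arc of a fundamental domain for $\Gamma_0(4)$. We give a short proof, with smaller constants and no machine computation, by expanding each basis element, in any weight, as a Poincar\'e series. In large weight the proof also applies to about half of the cusp forms in the basis.
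\end{abstract}
\maketitle

\section{Introduction}

Several natural families of modular forms have their zeros on circular arcs. F.~Rankin and Swinnerton-Dyer~\cite{RSD} proved this for the Eisenstein series of level one. On the unit circle, two terms of the series combine into a cosine, and the other terms are too small to remove its sign changes. R.~Rankin~\cite{Ra1} extended their argument to Poincar\'e series, and Moore~\cite{Mo} adapted it to Eisenstein series of half integral weight.

Canonical bases of weakly holomorphic forms are defined by a gap in the Fourier expansion, and do not come with such a series. Duke and Jenkins~\cite{DJ1} recovered the cosine in level one from the residues of a generating function. Their contour integral was later used in levels $2$, $3$ and $4$~\cite{GJ,HJ}, for cusp forms in the Miller basis~\cite{Rav,CJ}, and by Folsom and Jenkins~\cite{FJ} in half integral weight. Our purpose is to prove the theorem of Folsom and Jenkins by a direct return to the method of~\cite{RSD}.

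Let $k=s+\frac12$, where $s=12a+b$ with $a\in\Z$ and
\[b\in\{6,8,9,10,11,12,13,14,15,16,17,19\}.\]
Call an integer $n$ \emph{admissible} if $(-1)^sn\equiv0,1\pmod 4$. For $z$ in the upper half plane $\mathcal H$, put $q=e(z)=e^{2\pi iz}$ and $\vartheta(z)=\sum_{n\in\Z}q^{n^2}$. The plus space $M_k^!$ consists of the weakly holomorphic forms that transform like $\vartheta^{2k}$ under $\Gamma_0(4)$ and have only admissible exponents in their $q$-expansions. It has a canonical basis~\cite{DJ2}
\[f_{k,m}(z)=q^{-m}+O(q^{N+1}),\]
where $N$ depends only on $k$, and $-m$ runs over the admissible integers up to $N$.

Let $n'$ be the least admissible integer with $n'>N$ and $n'\not\equiv m\pmod 2$. Set $C=\frac{n'-1}{4}-a$, which is one of $\frac34,1,\frac32,\frac74$, and let $\epsilon\ge0$ be the least integer for which $q^{n'+4\epsilon}$ occurs in $f_{k,m}$. The arc in question is
\[\mathcal A=\left\{-\tfrac14+\tfrac14e^{i\theta} \;:\; 0<\theta<\pi\right\}.\]

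\begin{thm}\label{mainthm}
The form $f_{k,m}$ has $5a+\frac{5m}{4}+\frac b2-C-\epsilon$ zeros in a fundamental domain for $\Gamma_0(4)$. If
\begin{equation}\label{hyp}
m\ge 2|a|-4a+40,
\end{equation}
and in particular if $m\ge6|a|+40$, then at least $2a+\frac m2$ of them lie on $\mathcal A$.
\end{thm}

This contains \cite[Theorem~1.1]{FJ}, which has the same conclusion for $m\ge A|a|+B$ with $A\le9$ and $B\le109$. For $a\ge0$, condition~\eqref{hyp} reads $m\ge40-2a$. Since $N=4a+O(1)$, it admits asymptotically half of the cusp forms in the basis as $k\to\infty$.

The proof in~\cite{FJ}, which is the only earlier one we know, moves a contour across eight or twelve poles, depending on the point of the arc. The residues are found from identities checked for each value of $b$, and the remaining integral is bounded by computer from formulas for $24$ particular basis elements. None of these steps is needed here. We multiply $f_{k,m}$ by a power of $\eta$, and if necessary by $E_4$, to reach a weight greater than $2$ in which there are no cusp forms. The product is then the Poincar\'e series of its own principal part. That principal part is a truncation of an explicit infinite product, so it is easy to estimate.

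Several ingredients are borrowed. The subarc on which we work, the approximating cosine and the count of its extrema are those of~\cite{FJ}. The passage to vector-valued forms is standard (see \cite[\S5]{EZ}), and the representation of forms with poles by Poincar\'e series goes back to Petersson. Division by a power of $\Delta=\eta^{24}$ underlies~\cite{DJ1}, and the resulting truncated products are used to study Faber polynomials in~\cite{Ru,CJ}. The positivity of the coefficients of $1/\Delta$ is used in~\cite{CJ} much as in our Lemma~\ref{boundlem}.

Section~\ref{secdef} sets up the vector-valued forms and counts all the zeros. Section~\ref{secproof} deduces Theorem~\ref{mainthm} from an approximation on the arc. The Poincar\'e series is constructed in section~\ref{secpoincare}, and the approximation is proved in section~\ref{secbounds}.

\section{Definitions}\label{secdef}

The integer $N$ is given by Table~\ref{tableN}. We use only the following fact about the basis, proved in~\cite{DJ2}: for each admissible $-m\le N$ there is a unique form $f_{k,m}=q^{-m}+O(q^{N+1})$ in $M_k^!$, and its coefficients are integers. Uniqueness says that
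\begin{equation}\label{unique}
f\in M_k^!\ \text{ and }\ f=O(q^{N+1})\quad\Longrightarrow\quad f=0.
\end{equation}

\begin{table}[ht]
\centering
\caption{Values of $N$ for each $b$}\label{tableN}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|r|ccc|ccc|cccccc|}
\hline
$b$ & 6 & 8 & 10 & 9 & 11 & 13 & 12 & 14 & 15 & 16 & 17 & 19\\
\hline
$N-4a$ & 1 & 1 & 1 & 3 & 3 & 3 & 4 & 4 & 4 & 4 & 4 & 4\\
\hline
$k-3N$ & $\frac72$ & $\frac{11}2$ & $\frac{15}2$ & $\frac12$ & $\frac52$ & $\frac92$ & $\frac12$ & $\frac52$ & $\frac72$ & $\frac92$ & $\frac{11}2$ & $\frac{15}2$\\
\hline
\end{tabular}
\end{table}

Powers are taken with the principal branch, and $\|\cdot\|$ is the Euclidean norm on $\CC^2$. To $f=\sum\beta(n)q^n\in M_k^!$ we attach the vector
\begin{equation}\label{vector}
F(w)=\begin{pmatrix}f(\frac{w-1}4)\\[2pt] f(\frac{w+1}4)\end{pmatrix}
=\sum_n\beta(n)\,e\!\left(\tfrac{nw}4\right)v_n,
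\qquad v_n=\begin{pmatrix}i^{-n}\\ i^{n}\end{pmatrix}.
\end{equation}
For admissible $n$ there are just two vectors $v_n$, one for each parity. They are orthogonal and have norm $\sqrt2$. Hence there is a unitary matrix $\rho_T$ with $\rho_Tv_n=i^nv_n$ for all admissible $n$. We also put $\rho_S=\sm{0}{e^{-\pi ik}}{1}{0}$. Both matrices depend only on $k$ modulo $2$.

\begin{lemma}\label{veclem}
The vectors attached to forms in $M_k^!$ are exactly the holomorphic functions $F:\mathcal H\to\CC^2$ that grow at most exponentially as $\im w\to\infty$ and satisfy
\begin{equation}\label{laws}
F(w+1)=\rho_TF(w),\qquad F(-1/w)=w^k\rho_SF(w).
\end{equation}
\end{lemma}

\begin{proof}
The first law and the growth condition say that $F$ has the form~\eqref{vector} for a series $f$ whose exponents are admissible and bounded below. The group $\Gamma_0(4)$ is generated by $-I$, $\sm1101$ and $\sm1041$, so such an $f$ transforms like $\vartheta^{2k}$ if and only if
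\begin{equation}\label{scalar}
f\left(\frac z{4z+1}\right)=(4z+1)^kf(z).
\end{equation}
With $z=\frac{w-1}4$, this is the bottom row of the second law. The top row is the same identity at $-1/w$.

It remains to see that $f$ is then meromorphic at the cusps $0$ and $\frac12$. Split it by even and odd exponents as $f(z)=g_0(4z)+g_1(4z)$. The entries of $F$ are $g_0\mp e^{\pi ik}g_1$. Solving the second law for $g_0\pm g_1$ at $-1/w$ gives
\begin{equation}\label{cusps}
\begin{aligned}
f\left(-\tfrac1{4w}\right)&=(1-e^{\pi ik})\,w^kg_0(w),\\
f\left(\tfrac12-\tfrac1{4w}\right)&=(1-e^{\pi ik})\,w^kg_1(w).
\end{aligned}
\end{equation}
These are the expansions at the two cusps, in the local parameter $e(w)$.
\end{proof}

From now on, $F$ is the vector attached to $f=f_{k,m}$. By~\eqref{cusps}, neither $g_0$ nor $g_1$ vanishes identically, so $\epsilon$ is well defined. The same formulas show that the orders of $f$ at the three cusps are $-m$, $-\frac m4$ and $\frac{n'}4+\epsilon$, in some order. By the valence formula~\cite{Rankin}, the orders at the cusps and at the points of $\Gamma_0(4)\backslash\mathcal H$ add up to $\frac k2$. The number of zeros in $\Gamma_0(4)\backslash\mathcal H$ is therefore
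\[\frac k2+\frac{5m}4-\frac{n'}4-\epsilon=5a+\frac{5m}4+\frac b2-C-\epsilon,\]
which is the first assertion of Theorem~\ref{mainthm}. The arc $\mathcal A$ is one side of the fundamental domain bounded by $\re z=\pm\frac12$ and $|z\pm\frac14|=\frac14$, and its points are pairwise inequivalent.

Finally, we define a slash operator. Since $S=\sm0{-1}10$ and $T=\sm1101$ generate $\Gamma=\SL_2(\Z)$, the laws~\eqref{laws} give, for each $\gamma=\sm{*}{*}{c}{d}\in\Gamma$, a unitary matrix $\rho_\gamma$ with
\[F(\gamma w)=(cw+d)^k\rho_\gamma F(w).\]
Both vectors $v_n$ occur in~\eqref{vector}, so the values of $F$ span $\CC^2$ and $\rho_\gamma$ is unique. It follows that $(cw+d)^k\rho_\gamma$ satisfies the cocycle relation, so
\[(G|\gamma)(w)=(cw+d)^{-k}\rho_\gamma^{-1}G(\gamma w)\]
defines a right action of $\Gamma$ on $\CC^2$-valued functions, in which $-I$ acts trivially. All sums over $\gamma$ below run over $\Gamma_\infty\backslash\Gamma$, where $\Gamma_\infty=\{\pm T^n\}$. These cosets correspond to the coprime pairs $\pm(c,d)$.

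\section{Proof of Theorem~\ref{mainthm}}\label{secproof}

Put $L=m+N$. Since $1\le N-4a\le4$, the hypothesis~\eqref{hyp} implies
\begin{equation}\label{hypL}
|N|\le2L-80,
\end{equation}
and in particular $L\ge40$. It follows that
\begin{equation}\label{mono}
0<k+\pi mt<6L\qquad\text{for }\ \tfrac23\le t\le1.
\end{equation}
Indeed, $k+\pi mt=(k-3N)+\pi tL+(3-\pi t)N$, where $0<k-3N<8$ and $2<\pi t<4$.

For $z=-\frac14+\frac14e^{i\theta}$, define
\[R(\theta)=e^{\frac{ik\theta}2}e^{-\frac{\pi m}2\sin\theta}f_{k,m}(z),
\qquad h(\theta)=\frac{k\theta}2+\frac{\pi m}2(1-\cos\theta).\]
On $\mathcal A$ we have $\frac z{4z+1}=-\bar z$. As $f$ has real coefficients, \eqref{scalar} becomes $\overline{f(z)}=e^{ik\theta}f(z)$, so $R$ is real. The following approximation is proved in sections~\ref{secpoincare} and~\ref{secbounds}.

\begin{thm}\label{approxthm}
If~\eqref{hypL} holds and $\frac\pi3<\theta<\frac{2\pi}3$, then
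\[|R(\theta)-2\cos h(\theta)|\le\sqrt2+\frac{e^{-0.06L}}{130\left(\frac12-|\cos\theta|\right)}.\]
\end{thm}

By~\eqref{mono}, the derivative $h'(\theta)=\frac12(k+\pi m\sin\theta)$ lies between $0$ and $3L$ on $(\frac\pi3,\frac{2\pi}3)$. Thus $h/\pi$ maps this interval increasingly onto
\[\mathcal I=\left(\frac k6+\frac m4,\ \frac k3+\frac{3m}4\right).\]
For each integer $n\in\mathcal I$, define $\theta_n$ by $h(\theta_n)=\pi n$. The endpoints of $\mathcal I$ lie in $\frac1{12}\Z$, so $\theta_n$ is at distance at least $\frac\pi{36L}$ from both $\frac\pi3$ and $\frac{2\pi}3$. Hence
\[\frac12-|\cos\theta_n|\ge\frac{\sqrt3}2\cdot\frac\pi{36L}>\frac1{14L}.\]
For $L\ge40$ we have $Le^{-0.06L}\le40e^{-2.4}<4$, so Theorem~\ref{approxthm} gives
\[|R(\theta_n)-2(-1)^n|<\sqrt2+\tfrac{56}{130}<2.\]
Therefore $R(\theta_n)$ has sign $(-1)^n$, and $R$ vanishes between any two consecutive points $\theta_n$.

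It remains to check that $\mathcal I$ contains at least $2a+\lceil\frac m2\rceil+1$ integers. Its length is $2a+\frac m2+\frac{2b+1}{12}$, which exceeds this number unless $m$ is odd and $b\in\{6,8\}$. In that case $m=4j+3$ for some integer $j$, and
\[\mathcal I=\left(2a+j+\tfrac{2b+10}{12},\ 4a+3j+\tfrac{4b+29}{12}\right).\]
For both values of $b$, this interval contains exactly $2a+2j+3=2a+\lceil\frac m2\rceil+1$ integers. This proves Theorem~\ref{mainthm}. \qed

\section{Poincar\'e series}\label{secpoincare}

The leading term of $F$ is
\[\Phi(w)=e\left(-\tfrac{mw}4\right)v_{-m}.\]
The series $\sum\Phi|\gamma$ is not absolutely convergent for $k<2$, and for large $k$ it need not have the gap that defines $F$. A single change in $\Phi$ removes both difficulties.

Let $\eta$ be Dedekind's function, and let $E_4(w)=1+240\sum_{n\ge1}\sigma_3(n)e(nw)$. Set
\[(E,\lambda)=\begin{cases}(E_4,4)&\text{if }b\in\{9,12\},\\ (1,0)&\text{otherwise,}\end{cases}
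\qquad \kappa=k+\lambda-3N.\]
Table~\ref{tableN} shows that $\kappa\ge\frac52$, and that the weights $k$ and $k+\lambda$ have the same value of $N$. Put $u=E\eta^{-6N}$. With $p=e(w)$, we have $u(w)=e(-\frac{Nw}4)\,U(p)$, where
\[U(p)=E(w)\prod_{n\ge1}(1-p^n)^{-6N}=\sum_{j\ge0}\alpha_jp^j.\]
Let $\phi$ be the principal part, including any constant term, of $u(w)e(-\frac{mw}4)$. That is,
\begin{equation}\label{phi}
\begin{aligned}
u(w)\,e\left(-\tfrac{mw}4\right)&=\sum_{j\ge0}\alpha_j\,e\left((j-\tfrac L4)w\right),\\
\phi(w)&=\sum_{0\le j\le L/4}\alpha_j\,e\left((j-\tfrac L4)w\right).
\end{aligned}
\end{equation}
Our replacement for $\Phi$ is $\Psi=(\phi/u)\,v_{-m}$. It equals $\Phi$ times a meromorphic function of $p$, so it is fixed by $\Gamma_\infty$.

\begin{proposition}\label{poincareprop}
At every point where $E(w)\ne0$, we have
\[F(w)=\sum_\gamma(\Psi|\gamma)(w),\]
and the series converges absolutely.
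\end{proposition}

\begin{proof}
We have $u(\gamma w)=\chi_\gamma\,(cw+d)^{\lambda-3N}u(w)$ for constants $\chi_\gamma$ of modulus one. So for any scalar function $g$,
\begin{equation}\label{term}
u(w)\left(\frac gu\,v_{-m}\,\Big|\,\gamma\right)(w)=\frac{g(\gamma w)}{(cw+d)^{\kappa}}\;\chi_\gamma^{-1}\rho_\gamma^{-1}v_{-m},
\end{equation}
where the constant vector on the right has norm $\sqrt2$.

Take $g=\phi$, which is bounded on every strip $0<\im w\le Y$. Since $\kappa>2$, comparison with $\sum|cw+d|^{-\kappa}$ shows that $P=\sum_\gamma u\cdot(\Psi|\gamma)$ converges absolutely and locally uniformly to a holomorphic function on $\mathcal H$. It also shows that the sum of the terms with $c\ne0$ tends to $0$ as $y=\im w\to\infty$. Thus $P=\phi\,v_{-m}+o(1)$. On the other hand, the gap in the expansion of $f_{k,m}$ gives
\[uF=u\Phi+o(1)=\phi\,v_{-m}+o(1).\]
Consequently
\[H=\eta^{6N}(uF-P)=E\cdot\Big(F-\sum_\gamma\Psi|\gamma\Big)\]
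is holomorphic, satisfies~\eqref{laws} in weight $k+\lambda$, and is $o(e^{-\pi Ny/2})$. By Lemma~\ref{veclem}, it is attached to a form in $M_{k+\lambda}^!$ which is $O(q^{N+1})$. By~\eqref{unique} in weight $k+\lambda$, we conclude that $H=0$.
\end{proof}

\section{Bounds}\label{secbounds}

We now prove Theorem~\ref{approxthm}. Fix $w=e^{i\theta}=x+iy$ with $\frac\pi3<\theta<\frac{2\pi}3$, so that $|x|<\frac12$ and $y>\frac{\sqrt3}2$. Put
\[r=e^{-4\pi/3}<\tfrac1{65},\qquad r_0=e^{-\pi\sqrt3}\in\left(\tfrac1{231},\tfrac1{230}\right).\]
Then $p=e(w)$ satisfies $|p|<r_0$. For integers $(c,d)\ne(0,0)$ we have
\begin{equation}\label{form}
|cw+d|^2\ge c^2-|cd|+d^2\ge\max\left(1,\tfrac34c^2,\tfrac34d^2\right).
\end{equation}
Three crude estimates will suffice.

\begin{lemma}\label{boundlem}
With this notation,
\begin{enumerate}
\item[(i)] $\sum_\gamma|cw+d|^{-\kappa}<18$,
\item[(ii)] $\sum_{j\ge0}|\alpha_j|r^j\le6\,e^{0.096|N|}$,
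\item[(iii)] $|U(p)|\ge\left(\frac12-|x|\right)e^{-0.027|N|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $4j$ pairs $\pm(c,d)$ with $\max(|c|,|d|)=j$. By~\eqref{form} and $\kappa\ge\frac52$, the sum in (i) is at most $4(\frac43)^{5/4}\zeta(\frac32)<4\cdot\frac32\cdot3$.

For the other two bounds, let $Q(t)=\prod_{n\ge1}(1-t^n)^{-6|N|}$. Its Taylor coefficients dominate the absolute values of those of both $\prod(1-t^n)^{6N}$ and $\prod(1-t^n)^{-6N}$. For $0<t<1$,
\[\log Q(t)\le6|N|\sum_{n\ge1}\frac{t^n}{1-t^n}\le\frac{6|N|\,t}{(1-t)^2},\]
so $Q(r)\le e^{0.096|N|}$ and $Q(r_0)\le e^{0.027|N|}$. This proves (ii) and (iii) when $E=1$.

When $E=E_4$, we use $\sigma_3(n)\le9^{n-1}$. The extra factor in (ii) is then at most $1+\frac{240r}{1-9r}<6$. For (iii), recall that $E_4$ vanishes at $e^{2\pi i/3}$, which corresponds to $p=-r_0$. Subtracting the series at that point term by term gives
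\[|E_4(w)|\ge240\,|p+r_0|\Big(1-\sum_{n\ge2}n(9r_0)^{n-1}\Big)\ge200\,|p+r_0|.\]
Moreover,
\[|p+r_0|\ge\re\left(e^{-\pi ix}(p+r_0)\right)=(|p|+r_0)\cos\pi x\ge r_0(1-2|x|).\]
As $400r_0>1$, we get $|E_4(w)|\ge\frac12-|x|$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approxthm}]
Let $K=\sum_{j\ge0}|\alpha_j|r^{j-L/4}$, and note that $|e(\tau)|=r$ when $\im\tau=\frac23$. The exponents kept in~\eqref{phi} are nonpositive and those discarded are positive, so
\begin{align*}
|\phi(\tau)|&\le K\qquad\text{if }\ \im\tau\le\tfrac23,\\
\left|\phi(\tau)-u(\tau)\,e\left(-\tfrac{m\tau}4\right)\right|&\le K\qquad\text{if }\ \im\tau>\tfrac23.
\end{align*}
In Proposition~\ref{poincareprop}, replace $\Psi|\gamma$ by $0$ if $\im\gamma w\le\frac23$, and by $\Phi|\gamma$ otherwise. By~\eqref{term} and Lemma~\ref{boundlem}(i), the total change has norm at most $18\sqrt2\,K/|u(w)|$.

We multiply this bound by $e^{-\pi my/2}=|p|^{m/4}$. Using $|u(w)|=|p|^{-N/4}|U(p)|$, the rest of Lemma~\ref{boundlem}, and $\frac\pi2(\frac{\sqrt3}2-\frac23)>0.31$, we obtain
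\begin{equation}\label{error}
\begin{aligned}
e^{-\frac{\pi my}2}\,\Big\|F(w)-\sum_{\im\gamma w>2/3}(\Phi|\gamma)(w)\Big\|
&\le18\sqrt2\left(\frac{|p|}r\right)^{L/4}\frac{\sum|\alpha_j|r^j}{|U(p)|}\\
&\le\frac{160\,e^{-0.31L+|N|/8}}{\frac12-|x|}\\
&\le\frac{e^{-0.06L}}{130\left(\frac12-|x|\right)}.
\end{aligned}
\end{equation}
The last step uses~\eqref{hypL} and $160e^{-10}<\frac1{130}$.

If $\im\gamma w>\frac23$, then $|cw+d|^2<\frac32$. By~\eqref{form}, the pair $\pm(c,d)$ is $(0,1)$, $(1,0)$ or $(1,\pm1)$. The first two always occur, and come from $\gamma=I$ and $\gamma=S$. The top entry of $(\Phi+\Phi|S)(w)$ is
\[e\left(-\tfrac{m(w-1)}4\right)+w^{-k}e\left(-\tfrac{m(1-\bar w)}4\right)
=e^{-\frac{ik\theta}2}e^{\frac{\pi my}2}\cdot2\cos h(\theta).\]
Since $|w+1|^2+|w-1|^2=4$, at most one further coset $\gamma$ occurs. If it does, put $t=\im\gamma w\in(\frac23,y]$. By~\eqref{mono}, the function $t^{k/2}e^{\pi mt/2}$ increases on $[\frac23,1]$, so
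\[\|(\Phi|\gamma)(w)\|=\sqrt2\,(t/y)^{k/2}e^{\frac{\pi mt}2}\le\sqrt2\,e^{\frac{\pi my}2}.\]
The top entry of $F(w)$ is $f_{k,m}(\frac{w-1}4)=e^{-\frac{ik\theta}2}e^{\frac{\pi my}2}R(\theta)$. Taking top entries in~\eqref{error} now gives the theorem.
\end{proof}

\end{document}
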